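\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{hyp}{Hyp (L)}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Ex}}
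\newcommand{\ratmap}{\dashrightarrow}

\begin{document}

\title[Periodic subvarieties: a short proof]{Periodic subvarieties under a group action of maximal dynamical rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Tan and Zhang described the periodic subvarieties of an $n$-dimensional projective variety under a group of dynamical rank $n-1$ by running an equivariant minimal model program. We deduce their description, in a stronger form, from one estimate of intersection numbers and one map to a Grassmannian. We also reprove their structure theorem for varieties with a non-uniruled periodic divisor.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
All varieties below are complex and irreducible. Fix a normal projective variety $X$ of dimension $n\ge2$. Write $\NS_\bR(X)$ for its real N\'eron--Severi space and $\rho(X)$ for the dimension of that space. The {\it first dynamical degree} $d_1(g)$ of $g\in\Aut(X)$ is the spectral radius of $g^*$ on $\NS_\bR(X)$. One says that $g$ has {\it null entropy} if $d_1(g)=1$, and {\it positive entropy} otherwise. For $G\le\Aut(X)$, let $N(G)$ be the set of its elements of null entropy.

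Dinh and Sibony \cite{DS04} bounded by $n-1$ the rank of a commutative group whose nontrivial elements have positive entropy. More generally, if the image of $G$ in $\GL(\NS_\bR(X))$ is virtually solvable, then $G$ has a finite-index subgroup $G_1$ for which $N(G_1)$ is a normal subgroup and $G_1/N(G_1)\simeq\bZ^{\oplus r}$ with $r\le n-1$; see \cite{Zhang09,CWZ14}. When the image is virtually solvable and $r=n-1$, we say that $G$ has {\it maximal dynamical rank}.

The basic examples are {\it quasi-\'etale torus quotients}, that is, quotients of abelian varieties by finite groups acting freely in codimension one. For $n\ge3$, Zhang \cite{Zhang16} showed that every example which is not rationally connected is birational to such a quotient; see also \cite{DHZ15}. His work identifies periodic subvarieties as the obstruction in the remaining case. Here a subvariety $Z$ is {\it $G$-periodic} if its stabilizer has finite index in $G$. We call $Z$ {\it nontrivial} if $0<\dim Z<n$, and write $\Per_+(X,G)$ for the union of the nontrivial $G$-periodic subvarieties.

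The purpose of this note is to simplify the proof of the main theorem of Hu, Tan and Zhang on this union.

\begin{theorem}[{cf.~\cite[Theorem 1.2]{HTZ}}]\label{thmA}
Suppose that $G\le\Aut(X)$ has maximal dynamical rank, where $X$ is normal and projective of dimension $n\ge2$.
\begin{enumerate}[{\em (1)}]
\item The set $\Per_+(X,G)$ is Zariski closed and different from $X$.
\item Each nontrivial $G$-periodic subvariety is ruled, or is fixed pointwise by a finite-index subgroup of $G$.
\item We have $\rho(X)\ge n$. If $X$ is klt and $\rho(X)=n\ge3$, then $X$ is a quasi-\'etale torus quotient.
\item If $X$ is an abelian variety, then $\Per_+(X,G)$ is empty. If $X$ is $\bQ$-factorial, then the number of $G$-periodic prime divisors is at most $\rho(X)-n$.
\end{enumerate}
\end{theorem}

{\it Ruled} means birational to a product with $\bP^1$. The statement in \cite{HTZ} assumes throughout that $X$ is $\bQ$-factorial and klt. It gives (2) for the irreducible components of $\Per_+(X,G)$, with ``uniruled'' in place of ``ruled'', and it gives the second part of (3) up to equivariant birational equivalence.

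The same method yields the accompanying structure theorem.

\begin{theorem}[{\cite[Theorem 1.3]{HTZ}}]\label{thmB}
With $X$ and $G$ as in Theorem \ref{thmA}, let $D\subset X$ be a $G$-periodic prime divisor which is not uniruled.
\begin{enumerate}[{\em (1)}]
\item The variety $X$ is rationally connected.
\item All irreducible components of $\Per_+(X,G)$ except $D$ are uniruled. In particular, so are all other $G$-periodic prime divisors.
\item Some finite-index subgroup of $G$ acts trivially on $D$.
\end{enumerate}
Moreover, after passing to a finite-index subgroup, one can find a normal projective variety $Y$ with a biregular $G$-action and an equivariant birational map $X\ratmap Y$, surjective in codimension one, for which the transform $D_Y$ of $D$ is a divisor with these properties.
\begin{enumerate}[{\em (1)}]\setcounter{enumi}{3}
\item $D_Y$ contains all nontrivial $G$-periodic subvarieties of $Y$, and hence all positive-dimensional components of $\Sing Y$.
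\item $K_Y$ and $D_Y$ are $\bQ$-Cartier, $K_Y+D_Y\sim_\bQ0$, and both $(Y,D_Y)$ and $Y$ are canonical.
\item $D_Y$ is a normal variety with canonical singularities, and $K_{D_Y}\sim_\bQ0$.
\item The $\bQ$-Cartier divisor $-D_Y|_{D_Y}$ is ample.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thmA} in \cite{HTZ} runs the $G$-equivariant minimal model program of \cite{Zhang16} until the canonical divisor is ample on the periodic subvarieties. It follows the components of $\Per_+$ through each contraction and flip by means of \cite{HM07}. It also uses Zhang's classification theorem for (3), and Albanese and Iitaka fibrations for (4). Equivariant programs remain the main tool in later work such as \cite{Zhong,Li}.

Our proof of Theorem \ref{thmA} runs no such program, and has two steps. Kodaira's lemma and a direct estimate give a single effective Cartier divisor $E$ such that $-E$ is ample on every nontrivial periodic subvariety $Z$ (Lemma \ref{lem-vanish}). Although $E$ need not be invariant, its leading term along $Z$ maps $\cO_X(-E)|_Z$ into a sheaf on which the stabilizer of $Z$ acts. The global sections of that sheaf linearize the action on $Z$ (Lemma \ref{lem-linear}).

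For Theorem \ref{thmB} we do need the existence theorems of \cite{BCHM} and the theorem of \cite{HM07}, but only in their non-equivariant form. The variety $Y$ is one log canonical model, and $G$ acts on it because such a model is unique. The relation $K_Y+D_Y\sim_\bQ0$ then comes from the Hodge index theorem.

\begin{remark}
Two inputs to Theorem \ref{thmA} are shared with the original proof: the reduction from solvable to commutative actions in \cite{DHZ15} and, for assertion (3) only, the Chern class criterion of \cite{GKP}, which we apply as Zhang does in \cite{Zhang16}. Proposition \ref{prop-eigen} and Lemma \ref{lem-psef} are known, and we include their proofs for completeness. No result of \cite{HTZ} or \cite{Zhang16} is assumed. We do not treat Theorem 1.7 and Proposition 1.8 of \cite{HTZ}.
\end{remark}

\section{Preliminary results}

\begin{notation}
Our terminology for singularities is that of \cite{KM98}. A {\it class} is an element of $\NS_\bR(X)$, and $\equiv$ denotes numerical equivalence. Equivariant resolutions and log resolutions exist by \cite[Chapter 3]{Kollar07}. The product of a pseudo-effective class with $n-1$ nef classes is nonnegative.

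For nef classes $N_1,\dots,N_{n-2}$, the Hodge index theorem says that the form $b(x,y)=x\cdot y\cdot N_1\cdots N_{n-2}$ has at most one positive eigenvalue. We use it in the form
\begin{equation}\label{HI}
b(h,h)>0,\quad b(x,h)=0,\quad b(x,x)\ge0\quad\Longrightarrow\quad b(x,y)=0\ \text{ for all } y.
\end{equation}
\end{notation}

The assumption on the rank enters only through the following hypothesis.

\begin{hyp}
There are nef classes $L_1,\dots,L_n$ with $L_1\cdots L_n>0$ and homomorphisms $\chi_i\colon G\to\bR$ with $g^*L_i=e^{\chi_i(g)}L_i$, such that the image of $\chi=(\chi_1,\dots,\chi_n)$ spans the hyperplane $\Sigma=\{x_1+\dots+x_n=0\}$ of $\bR^n$.
\end{hyp}

Under Hyp (L), a combination $\sum a_i\chi_i$ vanishes only if all the $a_i$ are equal. In particular the $\chi_i$ are distinct and nonzero. The hypothesis survives passing to a finite-index subgroup, rescaling the $L_i$ by positive constants, and pulling back by an equivariant birational morphism.

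The next result combines \cite[Theorem 4.1]{DHZ15} with the argument of \cite[\S4]{DS04}.

\begin{prop}\label{prop-eigen}
If $G$ has maximal dynamical rank, then some finite-index subgroup satisfies {\rm Hyp (L)}.
\end{prop}

\begin{proof}
We may assume that $N(G)$ is a subgroup and $G/N(G)\simeq\bZ^{\oplus n-1}$. For such a group acting on a compact K\"ahler $n$-fold, \cite[Theorem 4.1(1)]{DHZ15} states that a finite-index subgroup of $N(G)$ lies in the identity component of the automorphism group. This applies on an equivariant resolution of $X$. Indeed, $d_1(g)=\lim_k((g^k)^*H\cdot H^{n-1})^{1/k}$ for any nef and big $H$, so $d_1$ is unchanged by resolving. Thus $N(G)$ acts on $\NS_\bR(X)$ through a finite group. The image $\Gamma$ of $G$ in $\GL(\NS_\bR(X))$ preserves a lattice, so after shrinking $G$ it is torsion-free. Then $\Gamma\simeq\bZ^{\oplus n-1}$, and $d_1>1$ on $\Gamma\setminus\{1\}$.

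Let $\chi_1,\dots,\chi_m$ be all the distinct homomorphisms $\Gamma\to\bR$ for which there is a nonzero nef class $L_i$ with $g^*L_i=e^{\chi_i(g)}L_i$. By the Perron--Frobenius theorem for commuting maps of a cone \cite[Proposition 4.1]{DS04}, for each $g\in\Gamma$ there is a nef common eigenvector of $\Gamma$ on which $g$ acts by $d_1(g)$. Hence
\[\max_i\chi_i(g)=\log d_1(g)\ge0.\]
For $g\ne1$ this is bounded away from $0$, since only finitely many monic integer polynomials of degree $\rho(X)$ have all their roots of modulus at most $2$. So $(\chi_1,\dots,\chi_m)$ embeds $\Gamma$ as a discrete subgroup of $\bR^m$, whose span has dimension $n-1$. This subgroup misses the open negative orthant, so it is not a full lattice. Therefore $m\ge n$.

We claim that for $k\le n$, any $k$ of the $L_i$ with distinct indices have positive product with any ample classes $H_1,\dots,H_{n-k}$. This is clear for $k\le1$. Suppose it first fails for $L_1,\dots,L_k$. It then fails for every choice of the $H_j$. Put $\Theta=L_3\cdots L_k$ and $b(x,y)=x\cdot y\cdot\Theta\cdot H_1\cdots H_{n-k}$. For one more ample class $H_0$, set
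\[a=\frac{L_1\cdot\Theta\cdot H_0\cdots H_{n-k}}{L_2\cdot\Theta\cdot H_0\cdots H_{n-k}}>0.\]
Since $b(L_1,L_2)=0$, we can apply \eqref{HI} to $h=H_0$ and $x=L_1-aL_2$. It shows that $a$ does not depend on $H_0$. By symmetry, $a$ depends on none of the $H_j$. But replacing each $H_j$ by $g^*H_j$ multiplies $a$ by $e^{\chi_2(g)-\chi_1(g)}$. So $\chi_1=\chi_2$, a contradiction.

Intersection numbers are invariant, so the case $k=n$ shows that any $n$ of the $\chi_i$ have sum zero. As they are distinct, $m=n$, and Hyp (L) follows.
\end{proof}

Under Hyp (L) we always write $A=L_1+\dots+L_n$. This class is nef with $A^n>0$, hence big. The big classes $\xi$ with $A-\xi$ ample form a nonempty open set, which contains a rational class. So, after multiplying the $L_i$ by a common integer, we can fix
\begin{equation}\label{Kodaira}
\text{an effective Cartier divisor $E$ such that $A-E$ is ample.}
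\end{equation}

Call a $d$-cycle $\alpha$ {\it numerically periodic} if $\alpha\cdot g^*M_1\cdots g^*M_d=\alpha\cdot M_1\cdots M_d$ for all classes $M_j$ and all $g$ in some finite-index subgroup of $G$. Periodic subvarieties and the Weil divisor $K_X$ are examples.

The following lemma is the first of our two steps. For periodic subvarieties of a $\bQ$-factorial klt variety, the vanishing $A|_Z\equiv0$ is part of \cite[Proposition 3.11]{Zhang16}. Elements of $G$ which move one $L_i$ in the opposite direction to all the others are also used in \cite{HZ}.

\begin{lemma}\label{lem-vanish}
Assume {\rm Hyp (L)}. Let $0<d<n$, and let $H$ be an ample Cartier divisor.
\begin{enumerate}[{\em (1)}]
\item Every numerically periodic $d$-cycle $\alpha$ satisfies $\alpha\cdot L_i\cdot H^{d-1}=0$ for all $i$.
\item If $Z$ is a numerically periodic subvariety of dimension $d$, then $L_i|_Z\equiv0$ for all $i$. Consequently $\cO_X(-E)|_Z$ is ample and $Z\subseteq\Supp E$.
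\end{enumerate}
\end{lemma}

\begin{proof}
(1) Shrink $G$ so that it preserves the intersection numbers of $\alpha$. Each component of $\alpha$ is a component of a proper intersection of $n-d$ members of $|lH|$, for $l\gg0$. Hence there is a constant $c_1$ with
\[|\alpha\cdot N_1\cdots N_d|\le c_1\,H^{n-d}\cdot N_1\cdots N_d\qquad\text{for all nef }N_1,\dots,N_d.\]
Choose $c_2>0$ with $c_2A-H$ pseudo-effective, and put $\mu(g)=\max_j\chi_j(g)$. Then $c_2e^{\mu(g)}A-g^*H$ is pseudo-effective. Using this on one factor at a time, we get
\begin{align*}
|\alpha\cdot L_i\cdot H^{d-1}|&=|\alpha\cdot g^*L_i\cdot(g^*H)^{d-1}|\\
&\le c_1e^{\chi_i(g)}\,H^{n-d}\cdot L_i\cdot(g^*H)^{d-1}\ \le\ c_3\,e^{\chi_i(g)+(d-1)\mu(g)},
\end{align*}
with $c_3$ independent of $g$.

At the point of $\Sigma$ with $x_i=1-n$ and all other coordinates $1$, the function $x_i+(d-1)\max_jx_j$ takes the value $d-n<0$. So it is negative on a nonempty open cone in $\Sigma$. That cone meets the subgroup $\chi(G)$, whose $\bQ$-span is dense in $\Sigma$. Choose $g$ with $\chi(g)$ in the cone, replace it by $g^k$, and let $k\to\infty$. The right-hand side tends to $0$.

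(2) Any curve $C\subseteq Z$ is a component of a proper intersection of $Z$ with $d-1$ members of $|lH|$, for $l\gg0$. So $0\le L_i\cdot C\le l^{d-1}Z\cdot L_i\cdot H^{d-1}=0$. Thus $-E|_Z\equiv(A-E)|_Z$ is ample. As $E$ is effective and $\dim Z>0$, this forces $Z\subseteq\Supp E$.
\end{proof}

\section{General results from birational geometry}

The following lemma is our second step. It makes no assumption on entropy or on singularities. Its last paragraph is the classical argument for a group preserving an ample divisor, as in \cite[Lemma 3.4]{HTZ}. The point here is that no divisor class has to be preserved.

\begin{lemma}\label{lem-linear}
Let $Z$ be a positive-dimensional subvariety of a projective variety $X$, and let $\Gamma\le\Aut(X)$ stabilize $Z$. Suppose that $\cO_X(-E)|_Z$ is ample for some effective Cartier divisor $E$ on $X$. Then $Z$ is ruled, or $\Gamma$ acts on $Z$ through a finite group.
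\end{lemma}

\begin{proof}
Replacing $E$ by a multiple, we may assume that $\cL=\cO_X(-E)|_Z$ is very ample. Let $\mathfrak m$ be the maximal ideal of the local ring of $X$ at the generic point of $Z$. Let $\cI_k\subseteq\cO_X$ be the coherent ideal of functions whose germ at that point lies in $\mathfrak m^k$, that is, the $k$-th symbolic power of the ideal of $Z$. By Krull's intersection theorem there is a largest $k$ with $\cO_X(-E)\subseteq\cI_k$. The quotient $\cF=\cI_k/\cI_{k+1}$ is a coherent $\cO_Z$-module, and the inclusion induces a map
\[u\colon\cL\longrightarrow\cF\]
which is nonzero at the generic point of $Z$. The ideals $\cI_k$ and $\cI_{k+1}$ are $\Gamma$-stable. So $\Gamma$ acts on $\cF$, and linearly on the finite-dimensional space $V=H^0(Z,\cF)$.

Choose a dense open set $U\subseteq Z$ on which $\cF$ and the cokernel of $V\otimes\cO_Z\to\cF$ are locally free, and on which $u$ vanishes nowhere. Then
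\[\kappa(z)=\{s\in V: s(z)=0\}\]
defines a morphism from $U$ to a Grassmannian of subspaces of $V$. As a rational map on $Z$, it is $\Gamma$-equivariant. A section $t$ of $\cL$ vanishes at $z\in U$ exactly when $u(t)\in\kappa(z)$. Since $\cL$ is very ample, $\kappa(z)$ determines $z$. So $\kappa$ is injective on $U$, and hence birational onto the closure $Z'$ of its image.

Let $R$ be the stabilizer of $Z'$ in $\GL(V)$, modulo the subgroup acting trivially on $Z'$. It is a linear algebraic group, and $\Gamma$ acts on $Z'$ through it. If $R$ is finite, then $\Gamma$ acts on $Z$ through a finite group. Otherwise $R$ contains $\mathbf G_a$ or $\mathbf G_m$. A variety with a nontrivial action of either group is ruled, by Rosenlicht's cross-section theorem \cite[Theorem 10]{Rosenlicht}. So $Z'$ and $Z$ are ruled.
\end{proof}

For Theorem \ref{thmA}(3) we quote the following criterion.

\begin{theorem}[{\cite[Theorem 1.17]{GKP}}]\label{thm-GKP}
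Let $X$ be a klt projective $n$-fold, smooth in codimension two, with $K_X\equiv0$. Suppose that $c_2(\widetilde X)\cdot(\pi^*H)^{n-2}=0$ for a resolution $\pi\colon\widetilde X\to X$ and an ample divisor $H$. Then $X$ is a quasi-\'etale torus quotient.
\end{theorem}

The rest of this section is needed only for Theorem \ref{thmB}. A {\it birational contraction} is a birational map whose inverse contracts no divisor, that is, one which is surjective in codimension one. We collect the standard results that we use.

\begin{theorem}\label{thm-std}
In the following, all varieties are normal and projective.
\begin{enumerate}[{\em (1)}]
\item {\rm(\cite[Theorem 1.2, Corollary 1.3.3]{BCHM})} Let $(X,\Delta)$ be klt, with $X$ smooth and $\Delta$ an effective $\bR$-divisor.
\begin{enumerate}[{\em (a)}]
\item If $K_X+\Delta$ is big, there is a birational contraction $\phi\colon X\ratmap Y$ such that $(Y,\phi_*\Delta)$ is klt, $K_Y+\phi_*\Delta$ is ample, and on any common resolution $p\colon W\to X$, $q\colon W\to Y$ we have
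\[p^*(K_X+\Delta)=q^*(K_Y+\phi_*\Delta)+F\]
with $F$ effective and $q$-exceptional.
\item If $K_X+\Delta$ is not pseudo-effective, there are a birational contraction $\phi\colon X\ratmap V$ to a $\bQ$-factorial klt variety and a fibration $h\colon V\to T$ of relative Picard number one, such that $\dim T<\dim V$ and $-(K_V+\phi_*\Delta)$ is $h$-ample.
\end{enumerate}
\item {\rm(\cite{MM86})} If $V$ has dimension $d\ge1$ and $K_V\cdot H_1\cdots H_{d-1}<0$ for some ample classes $H_j$, then $V$ is uniruled.
\item {\rm(Adjunction, \cite[\S4.1]{Kollar13})} Let $D$ be a prime divisor on $V$ with $K_V+D$ $\bQ$-Cartier, and let $D^\nu$ be its normalization. Then $(K_V+D)|_{D^\nu}-K_{D^\nu}$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor.
\item Let $q\colon W\to Y$ be a resolution, and let $M$ be an $\bR$-divisor on $W$.
\begin{enumerate}[{\em (a)}]
\item {\rm(Negativity lemma, \cite[Lemma 3.39]{KM98})} If $-M$ is $q$-nef and $q_*M\ge0$, then $M\ge0$.
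\item {\rm(\cite[\S5]{BdFFU})} If $Y$ has rational singularities and $M$ has degree zero on all $q$-contracted curves, then $q_*M$ is $\bR$-Cartier and $M=q^*q_*M$.
\item {\rm(\cite[Corollary 1.5]{HM07})} If $Y$ is klt, then the fibres of $q$ are rationally chain connected. In particular, every $q$-exceptional prime divisor is uniruled.
\end{enumerate}
\end{enumerate}
\end{theorem}

Statement (4b) is usually given for $\bQ$-divisors. It extends to $\bR$-divisors because its hypothesis is a system of rational linear equations in the coefficients of $M$.

The next lemma and its method of proof come from \cite[Theorem 3.7]{LZ} and \cite[Lemma 3.5]{HTZ}.

\begin{lemma}\label{lem-psef}
Let $W$ be a smooth rationally connected projective variety of dimension $n\ge2$. If $D\subset W$ is a smooth prime divisor which is not uniruled, then $K_W+D$ is pseudo-effective.
\end{lemma}

\begin{proof}
Otherwise $K_W+D+H$ is not pseudo-effective for some effective ample $\bQ$-divisor $H$. Writing $D+H=(1-\epsilon)D+(H+\epsilon D)$, we find a klt boundary $\Delta\sim_\bQ D+H$. Let $h\colon V\to T$ be as in Theorem \ref{thm-std}(1b). By Theorem \ref{thm-std}(4c), the transform $D_V$ of $D$ is still a divisor. The transform of $H$ is effective, so it is nonnegative on a general curve in a general fibre, and therefore $h$-nef. Hence $-(K_V+D_V)$ is $h$-ample.

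Suppose that the general fibres of $D_V^\nu\to h(D_V)$ had positive dimension. By adjunction their canonical divisors would have negative degree, and $D$ would be uniruled by Theorem \ref{thm-std}(2). So $\dim T=n-1$ and $D_V$ dominates $T$. A general fibre $C$ of $h$ is a smooth curve missing $\Sing V$, and $0<D_V\cdot C<-K_V\cdot C\le2$. Thus $D_V\cdot C=1$, and $D$ is birational to the rationally connected variety $T$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

The assertions do not change when $G$ is replaced by a finite-index subgroup. So we assume Hyp (L), by Proposition \ref{prop-eigen}, and take $E$ as in \eqref{Kodaira}.

\begin{proof}[Proof of Assertion (1)]
By Lemma \ref{lem-vanish}(2), the Zariski closure of $\Per_+(X,G)$ lies in $\Supp E$. This closure is $G$-stable and has no isolated point. Its finitely many irreducible components are therefore nontrivial $G$-periodic subvarieties, and so it equals $\Per_+(X,G)$.
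\end{proof}

\begin{proof}[Proof of Assertion (2)]
Let $Z$ be nontrivial and $G$-periodic. By Lemma \ref{lem-vanish}(2), $\cO_X(-E)|_Z$ is ample. Apply Lemma \ref{lem-linear} to the stabilizer of $Z$ in $G$.
\end{proof}

\begin{proof}[Proof of Assertion (3)]
The $L_i$ have distinct characters, so they are linearly independent and $\rho(X)\ge n$.

Now let $X$ be klt with $\rho(X)=n\ge3$, so that the $L_i$ form a basis of $\NS_\bR(X)$. The class of $K_X$ is invariant and no $\chi_i$ is zero, so $K_X\equiv0$. By Lemma \ref{lem-vanish}(2), every class, even an ample one, would be trivial on a nontrivial periodic subvariety. So there is no such subvariety, and in particular $\Sing X$ is finite.

Let $\pi\colon\widetilde X\to X$ be an equivariant resolution. Since $c_2(\widetilde X)$ is invariant, each number
\[c_2(\widetilde X)\cdot\pi^*L_{i_1}\cdots\pi^*L_{i_{n-2}}\]
is unchanged on multiplication by $\exp(\chi_{i_1}(g)+\dots+\chi_{i_{n-2}}(g))$. As $0<n-2<n$, this sum of characters is nonzero, so the number vanishes. By multilinearity, $c_2(\widetilde X)\cdot(\pi^*H)^{n-2}=0$ for every $H$, and Theorem \ref{thm-GKP} applies.
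\end{proof}

\begin{proof}[Proof of Assertion (4)]
On an abelian variety the effective divisor $E$ is nef, so $\Per_+(X,G)$ is empty by Lemma \ref{lem-vanish}(2).

Let $X$ be $\bQ$-factorial, and let $B_1,\dots,B_s$ be distinct $G$-periodic prime divisors. Shrink $G$ so that it stabilizes each of them. A nontrivial relation among their classes can be written as $B'\equiv B''$, where $B'$ and $B''$ are effective combinations of the $B_j$ without common components and $B'\ne0$. For $H$ very ample we then have
\[A^2\cdot H^{n-2}>0,\qquad B'\cdot A\cdot H^{n-2}=0,\qquad B'^2\cdot H^{n-2}=B'\cdot B''\cdot H^{n-2}\ge0,\]
the middle equality by Lemma \ref{lem-vanish}(1). Now \eqref{HI} gives $B'\cdot H^{n-1}=0$, which is absurd. So the $B_j$ span an $s$-dimensional space of invariant classes. This space meets the span of the $L_i$ only in $0$, whence $s+n\le\rho(X)$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

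We first construct the model $Y$. Zhang obtained a model with these properties as the end product of his equivariant program \cite[Proposition 3.11]{Zhang16}. The set $B$ below plays the role of the invariant augmented base locus in \cite{HZ}. That an ample model changes nothing outside the augmented base locus is a familiar principle; see \cite{BBP}.

\begin{prop}\label{prop-model}
Let $X$ be smooth and satisfy {\rm Hyp (L)}. Then there is an equivariant birational contraction from $X$ to a klt projective variety $Y$ with a biregular $G$-action, such that $Y$ satisfies {\rm Hyp (L)} for classes $L_{i,Y}$ with $K_Y+\sum_iL_{i,Y}$ ample.
\end{prop}

\begin{proof}
Multiplying the $L_i$ and $E$ in \eqref{Kodaira} by a large integer, we may assume that $K_X+A-E$ is ample. The closed set $B=\bigcap_{g\in G}\Supp g^*E$ is $G$-stable and proper. So each $L_i$ has degree zero on every curve in $B$, by Lemma \ref{lem-vanish}(2). Write $B$ as the intersection of the supports of finitely many divisors $E_j=g_j^*E$, and replace each $L_i$ by its positive multiple $\sum_jg_j^*L_i$. With the new $A$, put $P=K_X+A$. Then $P-E_j$ is ample for every $j$.

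Since $A$ is nef and big, $A\equiv\Delta$ for an effective $\bR$-divisor with $(X,\Delta)$ klt. Take $\phi\colon X\ratmap Y$ and $p,q,F$ as in Theorem \ref{thm-std}(1a). Writing $P_Y=K_Y+\phi_*\Delta$, which is ample, we have
\begin{equation}\label{ample-model}
p^*P\equiv q^*P_Y+F.
\end{equation}

{\it The classes $L_i$ descend to $Y$.} The divisor $M_j=p^*E_j-F$ satisfies $q_*M_j\ge0$ and $M_j\equiv q^*P_Y-p^*(P-E_j)$. So $M_j\ge0$ by the negativity lemma. If a curve $C$ is contracted by $q$ but not by $p$, then $M_j\cdot C<0$, and so $C\subseteq\Supp M_j\subseteq\Supp p^*E_j$. As this holds for all $j$, we get $p(C)\subseteq B$. Therefore $p^*L_i$ has degree zero on every $q$-contracted curve.

The variety $Y$ underlies a klt pair, so it has rational singularities \cite[Theorem 5.22]{KM98}. By Theorem \ref{thm-std}(4b), $p^*L_i=q^*L_{i,Y}$ for some classes $L_{i,Y}$, which are necessarily nef with positive product. Likewise $\phi_*\Delta=q_*p^*\Delta$ is $\bR$-Cartier, with class $\sum_iL_{i,Y}$. So the integral divisor $K_Y$ is $\bR$-Cartier, hence $\bQ$-Cartier. It follows that $Y$ is klt and that $K_Y+\sum_iL_{i,Y}\equiv P_Y$ is ample.

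{\it The group $G$ acts on $Y$.} Fix $g\in G$, and choose $W$ so that $q'=\phi\circ g\circ p$ is also a morphism. Then $(g\circ p,q')$ is another common resolution of $\phi$. Thus
\begin{equation}\label{ample-model2}
p^*g^*P\equiv q'^*P_Y+F',\qquad q'^*L_{i,Y}=e^{\chi_i(g)}p^*L_i,
\end{equation}
with $F'$ effective and $q'$-exceptional. In particular, each $p^*L_i$ is the pullback of a nef class under $q'$ as well as under $q$. Add $p^*g^*A$ to \eqref{ample-model}, and add $p^*A$ to the first relation in \eqref{ample-model2}. Since $P+g^*A=g^*P+A$, we obtain
\[q^*H+F\equiv q'^*H'+F'\]
for ample classes $H,H'$ on $Y$. The negativity lemma for $q$ gives $F'\ge F$, and for $q'$ it gives $F\ge F'$. So $q^*H\equiv q'^*H'$, and $q$ and $q'$ contract the same curves. As $Y$ is normal, $q'\circ q^{-1}=\phi\circ g\circ\phi^{-1}$ is an automorphism of $Y$. By \eqref{ample-model2} it multiplies $L_{i,Y}$ by $e^{\chi_i(g)}$.
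\end{proof}

We turn to Theorem \ref{thmB}. Shrink $G$ so that Hyp (L) holds and $D$ is $G$-stable. Let $Y$ be given by Proposition \ref{prop-model} for an equivariant resolution $\widetilde X$ of $X$. From now on write $A=\sum_iL_{i,Y}$, and $P=K_Y+A$, which is ample. Choose an equivariant common resolution $W$ of $\widetilde X$ and $Y$ on which the transform $D_W$ of $D$ is smooth. Let $p\colon W\to X$ and $q\colon W\to Y$ be the induced maps. By Theorem \ref{thm-std}(4c), $D_Y=q(D_W)$ is a divisor.

Fix a very ample divisor $H$ on $Y$, and let $S$ be the intersection of $n-2$ general members of $|H|$. This is a klt surface, hence $\bQ$-factorial \cite[Lemma 5.17, Proposition 4.11]{KM98}. So $\langle M,M'\rangle=M|_S\cdot M'|_S$ is defined for combinations of $D_Y$ and $\bR$-Cartier divisors. It equals $M\cdot M'\cdot H^{n-2}$ when $M'$ is $\bR$-Cartier. We have $\langle A,A\rangle>0$, while Lemma \ref{lem-vanish}(1) gives
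\begin{equation}\label{orth}
\langle K_Y,A\rangle=\langle D_Y,A\rangle=0.
\end{equation}
By \eqref{HI} on $S$, every combination $M$ of $K_Y$ and $D_Y$ therefore satisfies
\begin{equation}\label{neg}
\langle M,M\rangle\ge0\quad\Longrightarrow\quad M|_S\equiv0.
\end{equation}

\begin{proof}[Proof of Assertion (1)]
By \eqref{orth}, $\langle K_Y,D_Y\rangle=\langle P,D_Y\rangle>0$, so $K_Y|_S\not\equiv0$. Then \eqref{orth} and \eqref{neg} give $K_Y\cdot P\cdot H^{n-2}=\langle K_Y,K_Y\rangle<0$. Hence $Y$ and $W$ are uniruled, by Theorem \ref{thm-std}(2).

Consider the maximal rationally connected fibration of $W$ \cite[IV.5]{Kollar96}. On a dense open subset of $W$ it is a smooth proper morphism with rationally connected fibres, and a very general fibre contains every rational curve that meets it. In particular, its fibres have positive dimension and are numerically equivalent to one another. Each $g\in G$ carries a very general fibre onto a fibre, so the fibres are numerically periodic. If their dimension were less than $n$, Lemma \ref{lem-vanish}(2) would place them all in one divisor of $W$, which is impossible. So $W$ is rationally connected, and hence so is $X$.
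\end{proof}

\begin{proof}[Proof of Assertion (3)]
This is a case of Theorem \ref{thmA}(2).
\end{proof}

\begin{proof}[Proof of Assertion (5)]
Put $M=K_Y+D_Y$. By Lemma \ref{lem-psef}, $K_W+D_W$ is pseudo-effective. So \eqref{orth} gives
\[\langle M,K_Y\rangle=\langle M,P\rangle=(K_W+D_W)\cdot q^*P\cdot(q^*H)^{n-2}\ge0.\]
By Bertini's theorem, $C=D_Y|_S$ is an integral curve, and its normalization $C^\nu$ is the corresponding complete intersection in $D_Y^\nu$. Adjunction on $S$ gives $(K_S+C)\cdot C\ge\deg K_{C^\nu}$. Subtracting $(n-2)H\cdot C$ from both sides, we find
\begin{equation}\label{adj}
\langle M,D_Y\rangle\ \ge\ K_{D_Y^\nu}\cdot(H|_{D_Y^\nu})^{n-2}\ \ge\ 0,
\end{equation}
where the last inequality holds by Theorem \ref{thm-std}(2), as $D$ is not uniruled. Thus $\langle M,M\rangle\ge0$, and $M|_S\equiv0$ by \eqref{neg}. In particular,
\[(K_W+D_W)\cdot(q^*H)^{n-1}=0.\]

Represent the pseudo-effective class $K_W+D_W$ by a closed positive $(1,1)$-current $T$. Let $\omega$ be the pullback to $W$ of the Fubini--Study form given by $|H|$. The positive measure $T\wedge\omega^{n-1}$ has mass zero, and $\omega$ is K\"ahler outside the exceptional locus $\Exc(q)$. So $T$ is supported on $\Exc(q)$. A closed positive $(1,1)$-current supported on a proper analytic subset is the current of integration over an effective $\bR$-divisor \cite[III.2.C]{Demailly}. Therefore $K_W+D_W\equiv N$, with $N$ effective and $q$-exceptional.

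Since $W$ is rationally connected, $H^1(W,\cO_W)=0$, and so $K_W+D_W\sim_\bR N$. Pushing forward gives $K_Y+D_Y\sim_\bR0$. This divisor is integral, so $K_Y+D_Y\sim_\bQ0$. As $K_Y$ is $\bQ$-Cartier, so is $D_Y$. By the negativity lemma, numerically equivalent $q$-exceptional divisors are equal. Hence
\begin{equation}\label{discrep}
K_W+D_W=q^*(K_Y+D_Y)+N,\qquad N\ge0.
\end{equation}
The pair $(W,D_W)$ is canonical, because $W$ and $D_W$ are smooth. By \eqref{discrep}, $(Y,D_Y)$ is canonical, and hence so is $Y$.
\end{proof}

\begin{proof}[Proof of Assertion (6)]
A canonical pair is plt, so $D_Y$ is normal \cite[Proposition 5.51]{KM98}. Let $r\colon D_W\to D_Y$ be the induced resolution. By \eqref{discrep}, $K_{D_W}\sim_\bQ N'$, where $N'=N|_{D_W}$ is effective. So $K_{D_Y}\sim_\bQ r_*N'$. This effective divisor has degree zero by \eqref{adj}, since $M|_S\equiv0$. Thus $r_*N'=0$ and $K_{D_Y}\sim_\bQ0$. As before, the negativity lemma gives $K_{D_W}=r^*K_{D_Y}+N'$. So $D_Y$ is canonical.
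\end{proof}

\begin{proof}[Proof of Assertions (4) and (7)]
By (5), $A-D_Y\equiv P$ is ample. Let $Z\subset Y$ be a nontrivial periodic subvariety. Then $A|_Z\equiv0$ by Lemma \ref{lem-vanish}(2), so $-D_Y|_Z$ is ample. This forces $Z\subseteq D_Y$, which is (4). The case $Z=D_Y$ is (7).

The exceptional divisors of $\widetilde X\to X$ are periodic and differ from the transform of $D$. By (4), none of them survives as a divisor on $Y$. Since $\widetilde X\ratmap Y$ is a birational contraction, $X\ratmap Y$ is surjective in codimension one.
\end{proof}

\begin{proof}[Proof of Assertion (2)]
Suppose that a component $Z\ne D$ of $\Per_+(X,G)$ is not uniruled. A very general point $z\in Z$ lies on no other component, and on no rational curve in $Z$. So $z\notin D$, and no rational curve in $\Per_+(X,G)$ passes through $z$. Choose a component $Z'$ of $p^{-1}(Z)$ mapping onto $Z$, and a point $w\in Z'$ over $z$. Let $\Phi$ be the fibre of $q$ through $w$.

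We claim that $p(\Phi)=\{z\}$. Otherwise $\Phi\subseteq\Exc(q)$, and Theorem \ref{thm-std}(4c) gives a rational curve through $z$ in $p(\Phi)$. But $p(\Exc(q))$ is a $G$-stable proper closed subset of $X$, so every curve in it lies in $\Per_+(X,G)$. This contradicts the choice of $z$.

The subvariety $q(Z')$ is periodic. It is not a point, since then $Z'\subseteq\Phi$ and $Z=\{z\}$. So $q(w)\in D_Y$ by (4), and $\Phi$ meets $D_W$. Hence $z\in p(D_W)=D$, a contradiction. This completes the proof of Theorem \ref{thmB}.
\end{proof}

\end{document}
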